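\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eV}{\,\mathrm{eV}}

\begin{document}

\title{Neutrino birefringence from bound electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutrino flux rotates the linear polarization of light in a transparent
medium. For dielectrics this effect has been estimated by inserting the
refractive index into the vacuum electron loop. We show that the weak
coupling to the bound electrons of the medium gives a far larger rotation,
and we derive it. For light travelling along the flux, the rotary power is
fixed by the Verdet constant and the Coriolis response of the material,
through an identity valid to all orders in the spin--orbit and Coulomb
interactions. We evaluate it for closed-shell atoms, paramagnetic ions and a
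model semiconductor. Measured Verdet constants then give
$2.5\times10^{-28}\,\mathrm{rad}$ for $1\,\mathrm{m}$ of terbium-doped fiber
near a reactor, and $2.5\times10^{-26}\,\mathrm{rad}$ for a cooled garnet. The
earlier estimate for the same flux and length is
$4.6\times10^{-39}\,\mathrm{rad}$. The leading effect is non-reciprocal, so a
Fabry--P\'erot cavity multiplies it. We also derive the sub-leading rotation
in a perpendicular flux, which exceeds the vacuum-loop value by six to eight
orders of magnitude in our examples. Both effects remain too small to be
observed.
\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model, a background with unequal numbers of neutrinos and
anti-neutrinos distinguishes the two helicities of the photon. It therefore
rotates the plane of linear polarization, already at first order in the Fermi
constant $G_F$ \cite{Royer,NievesPal,Mohanty,Abbasabadi}. The part of the
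amplitude due to the vacuum electron loop is proportional to $k^2/m_e^2$,
where $k$ is the photon four-momentum \cite{Mohanty}. It is switched on by any
ordinary medium that moves the photon off the light cone.

Petropavlova and Smetana \cite{PS} used this to bring the effect to the
laboratory. For light of frequency $\omega$ in a dielectric of refractive
index $n$ they obtained the rotary power
\begin{equation}\label{old}
\frac{\phi}{l}=\frac{G_F\alpha}{3\sqrt2\,\pi}\frac{\omega^2(1-n^2)}{m_e^2}
\gamma(n_\nu-n_{\bar\nu})\Big|1-\frac{\beta}{n}\cos\theta_{ku}\Big| .
\end{equation}
Here $n_\nu$ and $n_{\bar\nu}$ are rest-frame densities,
$u=\gamma(1,\beta\hat{\mathbf u})$ is the four-velocity of the neutrino
medium, and $\theta_{ku}$ is the angle between the flux and the light. Their
estimate for a silicon fiber near a reactor is
$4.6\times10^{-39}\,\mathrm{rad}$.

In Eq.~\eqref{old} the electrons of the medium set the value of $n$ but do not
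feel the neutrinos. For the free electrons of a plasma, the missing coupling
was included in Refs.~\cite{NievesSahu,DS}. Recently C\^amara, Smetana and
Tursunov \cite{CST} applied the result of Ref.~\cite{DS}, a coefficient larger
than that of Eq.~\eqref{old} by $7\pi/2\alpha\approx1500$, to active galactic
nuclei. They found $\phi\sim10^{-35}\,\mathrm{rad}$, which they describe as
the largest angle reported so far.

For bound electrons the coupling itself is well known. A neutrino current
splits the electron spin states \cite{Stodolsky}, and magnetometers have been
considered for detecting this splitting \cite{Alonso,Bauer}. The same operator
describes the axion wind \cite{Berlin}. Its time component has been studied in
atoms as a source of anapole moments and parity-violating amplitudes
\cite{KZ,Roberts}. To our knowledge, the resulting rotary power of a
dielectric has not been derived.

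In this work we derive it, by combining that coupling with the classical
theory of magnetic and natural optical rotation
\cite{Becquerel,Serber,VVH,Rosenfeld}. The leading term has neither the loop
factor $\alpha/3\pi$ nor the suppression $\omega^2/m_e^2$. It is proportional
to $\cos\theta_{ku}$, so it vanishes in the perpendicular geometry chosen in
Ref.~\cite{PS}. In the last part we treat that geometry, where the bound
electrons again dominate over the loop.

\section{Electrons in the neutrino medium}

We work in the rest frame of the dielectric, in Heaviside--Lorentz units with
$\hbar=c=k_B=1$ and $\mu_B=e/2m_e$. At first order in $G_F$, the neutrino
current in the Fermi interaction can be replaced by its expectation value
$j^\mu=(n_\nu-n_{\bar\nu})u^\mu$ \cite{Stodolsky,NievesSahu}, which gives
\begin{equation}
\mathcal L=-\sqrt2\,G_F\,j^\mu\,\bar e\gamma_\mu(g_V-g_A\gamma_5)e .
\end{equation}
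For the electron flavor $g_A=1/2$, so the electrons see the axial field
\begin{equation}\label{b}
b^\mu=(b_0,\mathbf b)=\frac{G_F}{\sqrt2}(n_\nu-n_{\bar\nu})u^\mu .
\end{equation}
The other two flavors enter with the opposite sign.

A steady, isotropically emitting point source produces a radial current that
depends only on the distance. Such a field is a gradient, and so is any
superposition of such fields. For a reactor we therefore have
\begin{equation}\label{curl}
\nabla\times\mathbf j=0 .
\end{equation}
The spatial part of the $g_V$ term is then removed by a phase of the electron
field. Its time part is a potential that is constant on the atomic scale. We
drop both.

The axial field adds $\mathbf b\cdot\bm\Sigma-b_0\gamma_5$ to the Dirac
Hamiltonian. The kinetic term is $\gamma_5\bm\Sigma\cdot\bm\pi$, with
$\bm\pi=\mathbf p+e\mathbf A$. Hence $b_0$ enters the non-relativistic
expansion through the replacement
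$\bm\sigma\cdot\bm\pi\to\bm\sigma\cdot\bm\pi-b_0$. This constant shift drops
out of the commutator that generates the spin--orbit term. To first order in
$b^\mu$,
\begin{align}\label{H}
H={}&\sum_i\frac{\bm\pi_i^2}{2m_e}+H_C+W+g_s\mu_B\,\mathbf B\cdot\mathbf S
\nonumber\\
&+2\,\mathbf b\cdot\mathbf S-\frac{b_0}{m_e}\sum_i\bm\sigma_i\cdot\bm\pi_i .
\end{align}
Here $\mathbf S=\sum_i\bm\sigma_i/2$, $g_s\simeq2$, and $H_C$ contains the
Coulomb interactions. The spin--orbit interaction in the potential $U$ is
\begin{equation}
W=\sum_i\bm\sigma_i\cdot\bm\Lambda_i,\qquad
\bm\Lambda=\frac{\nabla U\times\bm\pi}{4m_e^2}.
\end{equation}
Nuclear spins are ignored.

We consider a transparent medium in thermal equilibrium at temperature $T$. We
take it to be isotropic or cubic, with no rotary power of its own. Let $k_\pm$
be the wave numbers of the two helicities. Linearity in $b^\mu$ and the
symmetry of the medium allow only two terms,
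\begin{equation}\label{rho}
\frac{\phi}{l}=\frac{k_--k_+}{2}
=\rho_\parallel\,\mathbf b\cdot\hat{\mathbf k}+\rho_0\,b_0 ,
\end{equation}
where $\rho_\parallel$ and $\rho_0$ are dimensionless. Up to the overall sign
convention, Eq.~\eqref{old} corresponds to
\begin{equation}\label{vac}
\rho_0^{\rm vac}=\frac{\alpha}{3\pi}\frac{\omega^2(1-n^2)}{m_e^2},\qquad
\rho_\parallel^{\rm vac}=-\frac{\rho_0^{\rm vac}}{n}.
\end{equation}
These terms are added to the ones derived below.

Let the medium consist of $N$ units per volume, each small compared with the
wavelength. A unit may be an atom, a molecule, or an ion with its
surroundings. It has levels $E_a$, a thermal density matrix $\varrho$ with
weights $p_a$, and a dipole moment $\mathbf d=-e\sum_i\mathbf r_i$. For any
operator $O$ define $O^\omega$ by
\begin{equation}\label{Ow}
[H,O^\omega]-\omega O^\omega=O,\qquad
O^\omega_{ab}=\frac{O_{ab}}{E_a-E_b-\omega}.
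\end{equation}
For light along $z$, with $D_\pm=(d_x\pm\I d_y)/\sqrt2$, the
Kramers--Heisenberg formula reads
\begin{equation}\label{KH}
\chi_\pm=N\Tr\varrho\,[D_\pm^\dagger,D_\pm^\omega],\qquad
k_\pm^2=\omega^2(1+\chi_\pm).
\end{equation}

Now add to $H$ a small static term $X$ that is odd under time reversal, so
that $\Tr\varrho X=0$. Varying Eq.~\eqref{Ow} gives
$\delta D^\omega=-[X,D^\omega]^\omega$, and therefore
\begin{align}
\frac{\delta\chi_\pm}{N}&=\Tr\delta\varrho\,[D_\pm^\dagger,D_\pm^\omega]
-\Tr\varrho\,\big[D_\pm^\dagger,[X,D_\pm^\omega]^\omega\big],\label{dchi}\\
\delta\varrho_{ab}&=X_{ab}\,\frac{p_a-p_b}{E_a-E_b}.\label{drho}
\end{align}
For $E_a=E_b$ the last fraction is $-p_a/T$. The rotary power produced by $X$
is
\begin{equation}\label{R}
R[X]=\frac{\omega}{4n}\,(\delta\chi_--\delta\chi_+),
\end{equation}
which is linear in $X$. Magnetic-dipole transitions add terms of the same
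form, also linear in $X$. A local-field correction multiplies $R[X]$ by a
factor that does not depend on $X$.

\section{Birefringence}

By Eq.~\eqref{H}, the spatial neutrino current gives $\rho_\parallel=2R[S_z]$.
We relate this to two responses of the material that involve no neutrinos.

The first is the Faraday effect. A magnetic field along $z$ adds
$\mu_BB(L_z+g_sS_z)$ to the Hamiltonian, so the Verdet constant is
$V=\mu_BR[L_z+g_sS_z]$. The second is the Coriolis response \cite{BZ}. In a
frame that rotates with the nuclei at angular velocity $\Omega$, the
Hamiltonian gains $-\Omega J_z$, with $\mathbf J=\mathbf L+\mathbf S$. We write
$C=R[J_z]$.

The three operators are related by $(g_s-1)S_z=(L_z+g_sS_z)-J_z$. Linearity of
$R$ gives
\begin{equation}\label{id}
\rho_\parallel=\frac{2}{g_s-1}\Big(\frac{V}{\mu_B}-C\Big).
\end{equation}
With Eqs.~\eqref{b} and \eqref{rho} we obtain our main result,
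\begin{align}\label{key}
\frac{\phi}{l}={}&\sqrt2\,G_F\,\gamma(n_\nu-n_{\bar\nu})\nonumber\\
&\times\left[\frac{V/\mu_B-C}{g_s-1}\,\beta\cos\theta_{ku}
+\frac{\rho_0}{2}\right].
\end{align}
No expansion in $H_C$ or $W$ has been made. Relativistic corrections to the
Zeeman operators, which Eq.~\eqref{H} omits, affect the bracket at order
$v^2V/\mu_B$, where $v$ is the velocity of the valence electrons. The much
smaller coefficient $\rho_0$ is derived in Sec.~\ref{perp}.

The electric-dipole part of $\rho_\parallel$ requires the spin--orbit
interaction. If $W=0$, then $S_z$ commutes with $D_\pm^\omega$, and the second
term of Eq.~\eqref{dchi} vanishes. The first term is then the average of a
spin vector in an unpolarized state and vanishes too. This is why the effect
cannot be expressed through $n$ alone. We evaluate it for three kinds of
media.

\emph{Closed-shell atoms.} Let only a level with $J=0$ be populated, and take
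$X=J_z$. Then $\delta\varrho=0$ and $[J_z,D_\pm^\omega]=\pm D_\pm^\omega$.
Since $(D^\omega)^\omega=\partial_\omega D^\omega$, Eq.~\eqref{dchi} gives
$\delta\chi_\pm=\mp\partial_\omega\chi$. Thus $C=\omega\,dn/d\omega$, and
\begin{equation}\label{atom}
\rho_\parallel=\frac{2}{g_s-1}
\Big(\frac{V}{\mu_B}-\omega\frac{dn}{d\omega}\Big).
\end{equation}
Becquerel's formula \cite{Becquerel} is the statement that this bracket
vanishes. The neutrino-induced rotation is therefore fixed by the deviation
from Becquerel's formula, whatever the electron correlations are.

Near an isolated line whose upper level has Land\'e factor $g$, the double
pole in Eq.~\eqref{dchi} dominates and $V/\mu_B\to g\,\omega\,dn/d\omega$. For
the $^1S_0\to{}^3P_1$ lines of mercury or ytterbium, $g\simeq3/2$. There
$\rho_\parallel\simeq\omega\,dn/d\omega$, the difference between the group and
phase indices.

\emph{Paramagnetic ions.} Let $P$ project on the lowest multiplet of an ion,
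with Land\'e factor $g_J$ and crystal-field width $\Delta_{\rm cf}$. Let
$\Delta_J$ be the gap to the next multiplet, and $\delta$ the detuning of the
light from the allowed transitions. We assume
\begin{equation}
\eta=\frac{\max(T,\Delta_{\rm cf})}{\min(\Delta_J,\delta)}\ll1 .
\end{equation}
Equations \eqref{dchi} and \eqref{drho} then separate into the three usual
contributions \cite{Serber,VVH}. The block $P\delta\varrho P$ has energy
denominators of at most $\max(T,\Delta_{\rm cf})$, and it depends on $X$ only
through $PXP$. The blocks connecting $P$ to other multiplets carry
$1/\Delta_J$ instead. The second term of Eq.~\eqref{dchi} carries $1/\delta$.

When the first contribution dominates $V$, as it does in rare-earth Faraday
rotators, the other two are corrections of relative order $\eta$. The mixing
of multiplets by the crystal field is of the same order. Inside the multiplet
the Wigner--Eckart theorem gives $P(L_z+g_sS_z)P=g_JPJ_zP$, so that
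$V/\mu_B=g_JC$. Equation \eqref{id} becomes
\begin{equation}\label{para}
\rho_\parallel=\frac{2(g_J-1)}{(g_s-1)\,g_J}\,\frac{V}{\mu_B}\,
\big[1+\mathcal O(\eta)\big].
\end{equation}
Neither the crystal-field levels nor the optical matrix elements are needed,
because the measured $V$ already contains them.

\emph{A filled $p$ shell.} As a model of a diamagnetic semiconductor, take a
filled $p$ shell with spin--orbit splitting $\Delta$ and an empty $s$ level,
without local fields. The ground state is a singlet. The operator $D_\pm$
takes it to $d\,|{}^1P_1,M=\pm1\rangle$, and $D_\pm^\dagger$ takes it to the
state with the opposite $M$. The interaction $W$ mixes $^1P_1$ with $^3P_1$
through a matrix element $w$, giving two levels $E_1$ and $E_2$.

The triplet component of $(H-z)^{-1}|{}^1P_1,M\rangle$ is
$-w/[(E_1-z)(E_2-z)]$. In that component $\langle S_z\rangle=M/2$, while $S_z$
annihilates the singlet. For $X=2S_z$, the resonant ($z=\omega$) and
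anti-resonant ($z=-\omega$) terms of Eq.~\eqref{KH} therefore give
\begin{align}
\delta\chi_\pm&=\mp Nd^2w^2\,[F(\omega)-F(-\omega)],\\
F(z)&=(E_1-z)^{-2}(E_2-z)^{-2}.
\end{align}
In this two-level space $W$ has eigenvalues $-\Delta/3$ and $2\Delta/3$, and
its singlet diagonal element is zero. Its determinant then gives
$w^2=2\Delta^2/9$.

To leading order in $\Delta$ we may put $E_1=E_2=E$. Then
\begin{equation}
F(\omega)-F(-\omega)=\frac16\,\partial_\omega^3
\Big(\frac{1}{E-\omega}+\frac{1}{E+\omega}\Big).
\end{equation}
The expression in parentheses, multiplied by $Nd^2$, is $\epsilon-1$, where
$\epsilon=n^2$. Equation \eqref{R} yields
\begin{equation}\label{pshell}
\rho_\parallel=\frac{\Delta^2\,\omega}{54\,n}\,\frac{d^3\epsilon}{d\omega^3}.
\end{equation}
By linearity this holds for any distribution of transition energies $E$ with a
common $\Delta$, provided $\Delta\ll E-\omega$. For a single energy,
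\begin{equation}
\frac{d^3\epsilon}{d\omega^3}
=\frac{24(n^2-1)\,\omega\,(E^2+\omega^2)}{(E^2-\omega^2)^3}.
\end{equation}

For numerical estimates we keep the setup of Ref.~\cite{PS}. A reactor emits
$10^{21}$ anti-neutrinos per second, and a sample of length
$l=1\,\mathrm{m}$ is placed $5\,\mathrm{m}$ away. The local density is
$1.06\times10^4\,\mathrm{cm}^{-3}$, so that
\begin{equation}
|b_0|=|\mathbf b|=6.7\times10^{-34}\eV=3.4\times10^{-27}\,\mathrm{m}^{-1}.
\end{equation}
In these units $\mu_B=293\,\mathrm{rad\,T^{-1}m^{-1}}$.

A terbium-doped silicate fiber has a measured Verdet constant
$V=-32\,\mathrm{rad\,T^{-1}m^{-1}}$ in the near infrared \cite{Sun}. The
ground multiplet of Tb$^{3+}$ is $^7F_6$, with $g_J\simeq3/2$,
$\Delta_J\simeq0.25\eV$ and $\Delta_{\rm cf}\sim0.05\eV$, so $\eta\sim0.2$.
Equation \eqref{para} gives $\rho_\parallel\simeq-0.073$. For a fiber pointing
at the core,
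\begin{equation}
|\phi|\simeq2.5\times10^{-28}\,\mathrm{rad},
\end{equation}
with an expected uncertainty of order $20\%$.

Terbium gallium garnet has $|V|=36.4\,\mathrm{rad\,T^{-1}m^{-1}}$ at
$1053\,\mathrm{nm}$ and room temperature, and 87 times more at liquid-helium
temperature \cite{Yasuhara}. The cooled garnet thus has
$|\rho_\parallel|\simeq7$ and
\begin{equation}
|\phi|\simeq2.5\times10^{-26}\,\mathrm{rad}.
\end{equation}

For silicon we use $\omega=1\eV$ and $n=3.5$ as in Ref.~\cite{PS}, together
with $\Delta=0.044\eV$ and the single-oscillator energy $E=4\eV$
\cite{Wemple}. Equation \eqref{pshell} gives
$\rho_\parallel\simeq1.4\times10^{-5}$. This is a model estimate, not a
band-structure calculation.

Table~\ref{tab} collects the results. With the stated inputs we find that
Eq.~\eqref{old} evaluates to $1.1\times10^{-40}\,\mathrm{rad}$, which is below
the value quoted in Ref.~\cite{PS}. We list both, and we use the larger one
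when we state the gain.

\begin{table}[t]
\caption{Rotation over $1\,\mathrm{m}$ at $5\,\mathrm{m}$ from the reactor,
for light perpendicular ($\perp$) or parallel ($\parallel$) to the flux. The
third row carries the plasma coefficient of Refs.~\cite{DS,CST} over to
silicon.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Medium and method & & $|\rho|$ & $|\phi|$ (rad)\\ \hline
Si, as quoted in \cite{PS} & $\perp$ & --- & $4.6\times10^{-39}$\\
Si, Eq.~\eqref{old} & $\perp$ & $3.3\times10^{-14}$ & $1.1\times10^{-40}$\\
Si, Eq.~\eqref{old} $\times\,7\pi/2\alpha$ & $\perp$ & $5\times10^{-11}$ &
$1.7\times10^{-37}$\\ \hline
Si model, Eq.~\eqref{doublet} & $\perp$ & $9\times10^{-8}$ &
$3\times10^{-34}$\\
Si model, Eq.~\eqref{pshell} & $\parallel$ & $1.4\times10^{-5}$ &
$5\times10^{-32}$\\
Tb fiber, Eq.~\eqref{para} & $\parallel$ & $0.073$ & $2.5\times10^{-28}$\\
Cooled garnet, Eq.~\eqref{para} & $\parallel$ & $7$ & $2.5\times10^{-26}$\\
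\end{tabular}
\end{ruledtabular}
\end{table}

The form of Eq.~\eqref{key} also changes how the effect can be increased.
First, coiling a long fiber does not help the leading term. In an ideal
homogeneous fiber that term accumulates as
$\rho_\parallel\int\mathbf b\cdot d\mathbf l$. By Eq.~\eqref{curl}, this
integral depends only on the end points. For a point source and end points at
distances $r_1<r_2$,
\begin{equation}
|\phi|=|\rho_\parallel\,\mathbf b(r_1)|\;r_1\Big(1-\frac{r_1}{r_2}\Big).
\end{equation}
A single pass starting at $5\,\mathrm{m}$ can thus exceed our $1\,\mathrm{m}$
value by a factor of five at most.

Second, a Fabry--P\'erot cavity does help. Ref.~\cite{PS} dismissed it because
the rotation is undone on the return trip. That is true only for the $\rho_0$
term. The $\rho_\parallel$ term shifts the wave number of a given angular
momentum about $z$ by the same amount in both directions, as in a resonant
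Faraday rotator \cite{Rosenberg}.

Let $\mathcal R$ be the mirror reflectivity, $\kappa$ the power attenuation
per length, and $x=\mathcal R e^{-\kappa l}$. The transmitted amplitude is
proportional to $e^{\I kl}/(1-xe^{2\I kl})$. Differentiating its phase on
resonance gives
\begin{equation}
\phi_{\rm cav}=\frac{1+x}{1-x}\,\rho_\parallel\,b_z\,l .
\end{equation}
For good mirrors and $\kappa l\ll1$ this approaches
$2\rho_\parallel b_z/\kappa$. The relevant length is then the absorption
length and not the length of the sample.

The effect is nevertheless out of reach. The shot-noise limit for
$1\,\mathrm{W}$ of infrared light integrated over a year is
$4\times10^{-14}\,\mathrm{rad}$, twelve orders of magnitude above our largest
single-pass angle. The signal also mimics a stray magnetic field of about
$10^{-29}\,\mathrm{T}$. We make no claim of a better sensitivity to
$\mathbf b$ than that of spin pendulums \cite{Heckel} or optically pumped
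magnetometers \cite{Alonso}.

\section{Rotation in a perpendicular flux}\label{perp}

For $\cos\theta_{ku}=0$, or for an isotropic neutrino gas at rest, only
$\rho_0$ remains. We calculate it to first order in $W$, for an orbitally
non-degenerate ground state with unpolarized spin. We set $g_s=2$.

The $b_0$ term in Eq.~\eqref{H} acts as a spin-dependent vector potential. It
can be removed by $\mathcal U=\exp(\I b_0\sum_i\bm\sigma_i\cdot\mathbf r_i)$,
as is known from Refs.~\cite{KZ,Roberts}. To first order,
\begin{equation}
\mathcal U^\dagger\bm\pi\,\mathcal U=\bm\pi+b_0\bm\sigma,\qquad
\mathcal U^\dagger\bm\sigma\,\mathcal U=\bm\sigma-2b_0\,\mathbf r\times\bm\sigma,
\end{equation}
while $\mathbf d$ and $H_C$ are unchanged. Two terms are left over. The Zeeman
interaction acquires the additional magnetic moment
\begin{equation}\label{mb}
\mathbf m_b=\frac{e\,b_0}{m_e}\sum_i\mathbf r_i\times\bm\sigma_i .
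\end{equation}
The spin--orbit interaction acquires
\begin{equation}
W'=b_0\sum_i\bm\sigma_i\cdot
(\mathbf r_i\times\bm\Lambda_i-\bm\Lambda_i\times\mathbf r_i),
\end{equation}
where we used $\mathbf r\cdot\bm\Lambda=\bm\Lambda\cdot\mathbf r$.

Natural optical activity is governed by the electric--magnetic response
$\Tr\varrho\,[d_j,m_j^\omega]$. We first show that $W'$ does not contribute to
it at this order. Since $W'$ is already of first order in the spin--orbit
interaction, the rest of the expression can be evaluated with the
spin-independent Hamiltonian. The ordinary magnetic moment is
$-\mu_B(\mathbf L+2\mathbf S)$.

The $\mathbf L$ part contains a single spin vector, from $W'$, and averages to
zero. For the $\mathbf S$ part, Eq.~\eqref{Ow} gives
\begin{equation}
S_j^\omega=-\frac{S_j}{\omega}+\frac{[W',S_j]^\omega}{\omega}.
\end{equation}
The first term commutes with $d_j$. The second is again a single spin vector
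and averages to zero. Hence only $\mathbf m_b$ contributes.

Rosenfeld's formula \cite{Rosenfeld}, in the sign convention of
Eq.~\eqref{rho} and without local fields, reads
\begin{equation}\label{Ros}
\frac{\phi}{l}=-\frac{2N\omega^2}{3}\sum_f
\frac{\mathrm{Im}\,(\mathbf d_{0f}\cdot\mathbf m_{f0})}{E_{f0}^2-\omega^2}.
\end{equation}
It is averaged over the spin states of the ground level. With
$\mathbf m=\mathbf m_b$, it determines $\rho_0$ for any unit of the stated
kind.

For electrons in a central field the sum can be expressed through ordinary
line strengths. Let $\lambda$ be the eigenvalue of $\bm\sigma\cdot\mathbf L$.
It equals $\ell$ for $j=\ell+1/2$ and $-\ell-1$ for $j=\ell-1/2$. The identity
$[\bm\sigma\cdot\mathbf L,\mathbf r]=\I\,\mathbf r\times\bm\sigma$ gives, for
a one-electron transition $i\to f$,
\begin{equation}
(\mathbf m_b)_{fi}=\frac{\I b_0}{m_e}(\lambda_f-\lambda_i)\,\mathbf d_{fi}.
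\end{equation}
The same transition contributes
\begin{equation}
\chi_{fi}=\frac{2N}{3}\,\frac{E_{fi}|\mathbf d_{fi}|^2}{E_{fi}^2-\omega^2}
\end{equation}
to $n^2-1$. Equation \eqref{Ros} therefore becomes
\begin{equation}\label{rho0}
\rho_0=-\frac{\omega^2}{m_e}\sum_{i\to f}(\lambda_f-\lambda_i)\,
\frac{\chi_{fi}}{E_{fi}} .
\end{equation}

Consider a doublet with mean energy $E$, splitting $\Delta$ and a common
radial integral. It can be the $s\to p$ doublet of an alkali atom or the
$p\to s$ doublet of the filled shell above. The two lines have weights $2/3$
and $1/3$. In both cases the product of the weight and $\lambda_f-\lambda_i$
is $+2/3$ for the upper line and $-2/3$ for the lower one. The sum vanishes
for $\Delta=0$, as it must. At first order in $\Delta$,
\begin{equation}\label{doublet}
\rho_0=\frac43\,\frac{\Delta}{m_e}\,\frac{\omega^2(n^2-1)}{E^2-\omega^2}
=\frac{2\Delta\,\omega}{3m_e}\,\frac{d\epsilon}{d\omega}.
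\end{equation}
The last form holds for any distribution of $E$ with a common $\Delta$.

Comparison with Eq.~\eqref{vac} gives a ratio that does not depend on the
density,
\begin{equation}\label{ratio}
\left|\frac{\rho_0}{\rho_0^{\rm vac}}\right|
=\frac{4\pi}{\alpha}\,\frac{m_e\Delta}{E^2-\omega^2}.
\end{equation}
At $\omega=1\eV$ it is $6\times10^7$ for cesium vapor ($E=1.43\eV$,
$\Delta=0.069\eV$) and $3\times10^6$ for the silicon model.

We have omitted the terms of order $b_0/m_e^3$ that are not enhanced by the
strong field near the nucleus. By power counting they give
$\rho_0\sim\omega^2(n^2-1)/m_e^2$, which is the scale of the plasma result
\cite{DS,CST}. Relative to Eq.~\eqref{doublet} they are of order
$E^2/m_e\Delta$, below $10^{-3}$ in both examples.

\section{Conclusions}

We have derived the rotary power that a neutrino flux induces in a dielectric
through its bound electrons. Along the flux it is given by Eq.~\eqref{key}. It
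reduces to the deviation from Becquerel's formula for closed-shell atoms, and
to a known multiple of the Verdet constant for paramagnetic ions. With
measured material data, the angle exceeds the earlier laboratory estimate
\cite{PS} by a factor of $5\times10^{10}$ for an existing type of fiber and
$5\times10^{12}$ for a cooled garnet. The latter angle is nine orders of
magnitude above the largest astrophysical value of Ref.~\cite{CST}.

Across the flux, the rotation is set by the fine structure of the medium,
Eq.~\eqref{rho0}. The vacuum loop is a small correction in both geometries.
For silicon our numbers rest on a single-oscillator model, and a precise value
would need a band-structure calculation.

The gap to the shot-noise limit shrinks from about 25 orders of magnitude to
about 12, which still rules out an observation with present technology. Any
future attempt should use a magneto-optical material, aligned with the flux
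and placed in a cavity. Since the derivation uses only the axial field
$b^\mu$, the coefficients $\rho_\parallel$ and $\rho_0$ apply equally to a
slowly varying axion field or a Lorentz-violating background coupled to
electrons.

\end{document}
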